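\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\begin{document}

\title[Picard groups of right-angled Hecke categories]{Rouquier complexes and the Picard group of right-angled Hecke categories}
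\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every invertible complex of Soergel bimodules is a shifted Rouquier complex for a class of right-angled Coxeter groups containing all the two-dimensional ones and all the virtually free ones. The Picard group of the Hecke category is then the product of the right-angled Artin group with $\Z^2$. The proof cancels leading terms in standard filtrations, after excluding zero divisors by means of the invariant quadratic form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with Artin group $\Br$, and let $\sH$ be its Hecke category, by which we mean the bounded homotopy category of Soergel bimodules over $\C$. Rouquier \cite{Rou04} attached to each $\beta\in\Br$ an invertible object $F_\beta$ of the monoidal category $\sH$. Together with the two shift functors, this yields a homomorphism
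\begin{equation}\label{eq:map}
\Br\times\Z^2\longrightarrow\Pic(\sH),\qquad(\beta,m,n)\longmapsto F_\beta[m](n)
\end{equation}
to the group of isomorphism classes of invertible objects. Our aim is to prove that \eqref{eq:map} is an isomorphism for a large class of right-angled groups. We first review what is known about this map.

\subsection{Rouquier complexes}
Rouquier conjectured that $F_\beta$ determines $\beta$. This was proved by Khovanov--Seidel \cite{KS02} in type $A$, by Brav--Thomas \cite{BT11} in types $ADE$, and by Jensen \cite{Jen17} for all finite $W$. For right-angled $W$ it already holds in the Hecke algebra, by a theorem of Sentinelli \cite{Sen18}.

Surjectivity of \eqref{eq:map} is the complementary problem. It asks whether the Artin group is intrinsic to $\sH$, and it requires control over complexes which come with no description at all. The closest results that we know concern autoequivalences of smaller categories with braid group actions, such as those of Rouquier--Zimmermann \cite{RZ03} on Brauer tree algebras and of Ishii--Uehara \cite{IU05} on resolutions of $A_n$-singularities. On the additive side, Soergel bimodules were described by Libedinsky \cite{Lib10} for right-angled groups and by Elias--Libedinsky \cite{EL17} for universal Coxeter groups, and Antor--Elias \cite{AE25} classified the object-preserving autoequivalences of the diagrammatic category. To our knowledge, $\Pic(\sH)$ had not been determined for any infinite Coxeter group, not even in type $\tilde A_1$.

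\subsection{The Picard group}
From now on $W$ is right-angled, i.e., $m_{st}\in\{2,\infty\}$ for $s\neq t$. Let $\Gamma$ be the graph on $S$ whose edges join commuting generators. The \emph{link} of a vertex is the subgraph induced on its neighbours. A graph is \emph{chordal} if it has no induced cycle of length at least $4$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Assume that every $s\in S$ which is not central in $W$ has a chordal link. Then \eqref{eq:map} is an isomorphism.
\end{theorem}

The hypothesis holds whenever $\Gamma$ has no triangles, that is, for all right-angled groups of dimension at most two. Examples are the universal Coxeter groups, products of two of them, and the reflection groups of right-angled hyperbolic polygons. It also holds when $\Gamma$ is chordal, which is the virtually free case and allows arbitrary dimension, and whenever $|S|\leq5$. We do not settle the problem for all right-angled groups (for instance $\tilde A_1^3$ is not covered), and we do not treat finite labels $m_{st}\geq3$.

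The outline of the proof is borrowed from the study of units in free products of rings by Cohn \cite{Coh60} and Bergman \cite{Ber74}. Fix $s\in S$, and filter an invertible complex $X$ by the number of occurrences of $s$ in the elements of its support. As $X^\vee X$ is the unit, the leading terms of the two factors have to cancel. We would like to deduce that all leading terms of $X$ begin with the same braid, remove that braid, and continue.

\subsection{Zero divisors and slopes}
The obstacle is that $\sH$ has zero divisors. For $t\in S$ there is a non-zero complex $Q_t$ with $B_tQ_t=Q_tB_t=0$. If $s$ commutes with $t$, then $Z=B_t\oplus F_sQ_t$ is such that $Z^\vee Z$ does not involve $s$, although no power of $F_s$ removes $s$ from $Z$. We must show that nothing of this kind occurs as a leading term of an invertible object. The difficulty is invisible in the Grothendieck group and at the generic point of the polynomial ring, since leading terms are usually torsion.

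We proceed in two steps. The first one shows that the example above displays the only possible failure.

\begin{theorem}[Proposition \ref{prop:slopes}]
Let $s$ be central, and assume that $Z^\vee Z$ does not involve $s$. Then, modulo the root $\alpha_s$, we have $Z\cong\bigoplus_kE_kF_s^k$, where the $E_k$ do not involve $s$ and $E_k^\vee E_l=0$ for $k\neq l$.
\end{theorem}

The exponents $k$, which we call slopes, are found as eigenvalues of an endomorphism. The model is the way the Atiyah class \cite{Ati57} detects the degree of a line bundle on $\mathbb{P}^1$.

The second step isolates a class of \emph{good} complexes, see Definition \ref{def:good}, which is stable under taking leading terms.

\begin{theorem}[Theorem \ref{thm:good}, Corollary \ref{cor:domain}]
Invertible complexes are good. If $\Gamma$ is chordal and $Y,Z$ are good and non-zero, then $Y^\vee Z\neq0$.
\end{theorem}

Here we use the homotopies $\xi_i$ and $u_2$ which Gorsky--Hogancamp--Mellit \cite{GHM24} constructed on Rouquier complexes. On an arbitrary invertible complex they exist for degree reasons. The second one is related to the invariant quadratic form, and it satisfies a Heisenberg relation with a version of Eisenbud's operator \cite{Eis80} for the corresponding quadric. This relation has no finite-dimensional representations in characteristic $0$, which rules out summands such as $B_t$.

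\subsection{Notation}
We begin with the combinatorial notation.
\begin{itemize}
\item $\ell$ is the length function and $\leq$ the Bruhat order on $W$.
\item For $J\subseteq S$, the corresponding subgroups are $W_J$ and $\Br_J$. The sets of minimal representatives of the cosets $W_Jw$ and $wW_J$ are ${}^JW$ and $W^J$.
\item A \emph{clique} is a set of pairwise commuting generators, possibly empty.
\end{itemize}
The following notation concerns bimodules.
\begin{itemize}
\item $V$ is any finite-dimensional complex reflection faithful representation of $W$ with a non-degenerate invariant symmetric bilinear form. The one in \cite[Proposition 2.1]{Soe07} qualifies after complexification, by \cite[\S2.1]{Kac90}.
\item $R=\mathrm{Sym}(V^*)$ with $\deg V^*=2$, and $\alpha_s\in V^*$ is the root of $s$.
\item $x_1,\dots,x_n$ is an orthonormal basis of $V^*$, $q=\sum x_i^2\in R^W$, and $\Lambda=R/(q)$.
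\item $R_w$ is the bimodule $R$ with right action twisted by $w$, and $B_s=R\otimes_{R^s}R(1)$.
\item $\sS=\sS(W,V)$ is the category of Soergel bimodules and $\sH=K^b(\sS)$. The full subcategories attached to $W_J$ are $\sS_J$ and $\sH_J$. We write $\otimes_R$ as juxtaposition.
\item $F_s=\Delta_s=(B_s\to R(1))$ and $F_s^{-1}=\nabla_s=(R(-1)\to B_s)$, with $B_s$ in degree $0$. Their products along a reduced word for $w$ are $\Delta_w$ and $\nabla_w$.
\end{itemize}
Finally, we fix some homological conventions.
\begin{itemize}
\item $\Hom$ includes maps of all internal degrees, and $\Hom^\bullet$ is the Hom complex. We write $Y\perp Z$ if $\Hom^\bullet(Y,Z)$ is acyclic.
\item $\langle\,\cdots\rangle$ is the triangulated subcategory generated by some objects and their grading shifts. A \emph{filtration} is a finite tower of distinguished triangles.
\item $Y^\vee$ is the dual of $Y$, so that multiplication by $Y^\vee$ is biadjoint to multiplication by $Y$. We have $B_s^\vee=B_s$, and $X^\vee=X^{-1}$ for invertible $X$.
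\item The \emph{mirror symmetry} of $\sH$ exchanges the left and right actions of $R$. It reverses products and fixes each $F_s$.
\end{itemize}

\section{Standard filtrations}

This section sets up the notion of leading term, and collects the required facts in rank one.

\subsection{Supports and pieces}
We use the following results of Soergel \cite[\S\S5--6]{Soe07} and of Libedinsky--Williamson \cite[Theorem 1.1 and \S3]{LW14}.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item The category $\sS$ is Krull--Schmidt, with indecomposable objects $B_w(n)$ for $w\in W$ and $n\in\Z$. For $B,B'\in\sS$, the right $R$-modules $\Hom(B,B')$ and $\Hom(B,R_w)$ are finite free.
\item For $x\neq y$ we have $\Delta_x\perp\nabla_y$ and $\Delta_x\perp R_y$. The cohomology of $\Hom^\bullet(\Delta_x,R_x)$ is free of rank one over $R$. It is generated by the product $c_x$ of the quotient maps $B_s\to R_s(1)$.
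\end{enumerate}
\end{theorem}

In particular, every object of $\sH$ has a minimal complex, unique up to isomorphism, see \cite[\S6.1]{EW14}. The natural maps from $\Delta_w$ to its degree $0$ term, and from there to $\nabla_w$, have cones in $\langle B_x:x<w\rangle$. So when $w$ runs through a lower set for the Bruhat order, the three families $B_w$, $\Delta_w$ and $\nabla_w$ generate the same subcategory. It follows that $\Delta_x\perp\Delta_y$ unless $x\leq y$. Therefore the categories
\[
\langle\Delta_w\rangle=\Delta_w\sH_\emptyset=\sH_\emptyset\Delta_w
\]
form a semiorthogonal decomposition of $\sH$, compare with \cite{ARV20}. The \emph{support} of $Z$ is the finite set of those $w$ for which its component in $\langle\Delta_w\rangle$ is non-zero. Equivalently,
\[
\supp Z=\{w\in W:Z\not\perp R_w\}.
\]
Note that $Z\in\sH_J$ if and only if $\supp Z\subseteq W_J$.

Let $J\subseteq S$. The projection $W\to{}^JW$ preserves the Bruhat order, so the categories $\sH_J\Delta_b$ with $b\in{}^JW$ form a coarser semiorthogonal decomposition. Thus $Z$ has a filtration with subquotients $Z_b\Delta_b$, where $Z\mapsto Z_b$ is an exact functor $\sH\to\sH_J$. We call the $Z_b$ the \emph{$J$-pieces} of $Z$. Symmetrically, any $Y$ has a filtration with subquotients $\Delta_aY^a$, where $a\in W^J$ and $Y^a\in\sH_J$.

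Let $\ov\sS$ be the category with the objects of $\sS$ and the morphisms $\Hom(B,B')\otimes_R\C$. We write $\ov Z$ for the image of $Z$ in $K^b(\ov\sS)$. Reduction preserves minimal complexes, and $Y\perp Z$ is equivalent to $\ov Y\perp\ov Z$ by Nakayama's lemma. The category $\sH$ still acts on $K^b(\ov\sS)$ from the left. Since $q$ is invariant, the left action of $R$ makes $\ov\sS$ linear over $\Lambda$.

\begin{lemma}\label{lem:pieces}
Let $Z\in\sH$, $T\in\sH_J$ and $b\in{}^JW$.
\begin{enumerate}
\item We have $(TZ)_b\cong TZ_b$.
\item For $I\subseteq J$, the $I$-pieces of $Z_b$ are among the $I$-pieces of $Z$.
\item If $b$ is maximal for the property $Z_b\neq0$, then $(Z^\vee)^{b^{-1}}\cong(Z_b)^\vee$.
\item In the derived category of graded $\Lambda$-modules, we have up to a grading shift
\[
\Hom^\bullet(\ov{Z_b},\ov T)\cong\Hom^\bullet(Z,TR_b)\otimes_R\C.
\]
\end{enumerate}
\end{lemma}

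\begin{proof}
The first two claims follow from the uniqueness of components in a semiorthogonal decomposition. For (3), note that $Z^\vee$ is filtered by the objects $\nabla_{c^{-1}}(Z_c)^\vee$ with $c\in{}^JW$. Such an object differs from $\Delta_{c^{-1}}(Z_c)^\vee$ only in the cosets $aW_J$ with $a<c^{-1}$. So only $c=b$ contributes to the piece at $b^{-1}$.

For (4), let $T'\in\sH_J$. We claim that $T'\Delta_c\perp TR_b$ for $c\neq b$, and that tensoring with $c_b$ gives a quasi-isomorphism $\Hom^\bullet(T',T)\to\Hom^\bullet(T'\Delta_b,TR_b)$. Adjunction reduces this to $T=R$, and d\'evissage to $T'=\Delta_w$ with $w\in W_J$, where it is Theorem \ref{thm:known}. The filtration of $Z$ now links $\Hom^\bullet(Z_b,T)$ and $\Hom^\bullet(Z,TR_b)$ by quasi-isomorphisms of bimodules, with the right action twisted by $b$. All terms are finite free right modules, again by adjunction, so we may apply $-\otimes_R\C$.
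\end{proof}

\subsection{Rank one}
The objects $B_w$ with $w\neq1$, together with the endomorphisms of $R$ of positive degree, generate a tensor ideal of $\sS$. The quotient is the category of graded vector spaces. We denote by $\tau$ the resulting monoidal functor, which factors through $\ov\sS$. For a complex $Z$, the condition $\tau Z\neq0$ says that a shift of $R$ occurs in its minimal complex. In particular $\sH_\emptyset$ has no zero divisors, and its invertible objects are the shifts of $R$.

Suppose for the moment that $S=\{s\}$ and $\dim V=1$, and put $D=\C[\eps]/(\eps^2)$. Then $\ov\sS$ is the category of finite graded $D$-modules. Here $R$ and $B_s$ correspond to $\C$ and $D$, and $\tau=\ker\eps/\im\eps$. We forget the internal grading and consider the complexes
\begin{equation}\label{eq:strings}
\begin{aligned}
\Phi^{m}&=(D\to\dots\to D\to\C),&\Phi^{-m}&=(\C\to D\to\dots\to D),\\
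\Sigma_m&=(D\to\dots\to D),&\Theta_m&=(\C\to D\to\dots\to D\to\C).
\end{aligned}
\end{equation}
Each has $m\geq1$ copies of $D$, and each differential sends the head of one term onto the socle of the next. Put $\Phi^0=\C$. The algebra $\End_D(\C\oplus D)$ is gentle, and the classification in \cite{BM03} shows that these are, up to shift, all the indecomposable objects in the bounded homotopy category of finite $D$-modules. We have $\ov{F_s^k}\cong\Phi^k$ up to shift. So multiplication by $F_s$ is an autoequivalence sending $\Phi^k$ to a shift of $\Phi^{k+1}$.

\begin{lemma}\label{lem:rankone}
We have $\Phi^l\perp\Phi^{k-1}$ if and only if $k=l$. If $C\perp C'$ are bounded complexes of finite $D$-modules with $\tau C\neq0$ and $\tau C'\neq0$, then $C$ is a sum of shifts of a single $\Phi^k$.
\end{lemma}

\begin{proof}
For an indecomposable $E$, the complex $\Hom^\bullet(\C,E)=\ker\eps$ is acyclic exactly when $E$ is a shift of $\Phi^{-1}$. Dually, $\Hom^\bullet(E,\C)$ is acyclic exactly when $E$ is a shift of $\Phi^1$. Hence, up to shift, $\Phi^k\perp E$ means $E=\Phi^{k-1}$, and $E\perp\Phi^{k-1}$ means $E=\Phi^k$. This proves the first claim, and also the second if one of $C,C'$ has a summand $\Phi^k$.

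Otherwise both have summands of type $\Theta$. The identity of $\C$, taken from the first term of one to the last term of the other, is a chain map. It is not null-homotopic, because all composites $\C\to D\to\C$ vanish. This contradicts $C\perp C'$.
\end{proof}

\section{Good complexes}

We now introduce the property of invertible complexes which is passed on to their pieces.

\subsection{Definition and stability}

\begin{definition}\label{def:good}
A complex $Z\in\sH$ is \emph{left good} if the following holds for all $\beta\in\Br$, all cliques $J$ and all $b\in{}^JW$: every non-zero direct summand $E$ of $\ov{(F_\beta Z)_b}$ satisfies $\tau E\neq0$. It is \emph{right good} if its mirror image is left good. It is \emph{good} if $Z$ is left good and $Z^\vee$ is right good.
\end{definition}

\begin{lemma}\label{lem:stable}
Left good complexes and good complexes are stable under shifts, finite sums, summands and left multiplication by the $F_\beta$. Let $J\subseteq S$ be arbitrary. If $Z$ is left good, then each $J$-piece $Z_b$ is left good in $\sH_J$. If $Z$ is good and $b$ is maximal with $Z_b\neq0$, then $Z_b$ is good in $\sH_J$.
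\end{lemma}

\begin{proof}
The first claim is clear, and the others follow from Lemma \ref{lem:pieces}(1)--(3).
\end{proof}

Taking $b=1$, we see that a good or left good complex which lies in $\sH_J$ has the same property there.

\subsection{Homotopies attached to the quadratic form}
Call a complex $C$ of graded $\Lambda$-modules \emph{balanced} if it has $\Lambda$-linear endomorphisms $\xi_1,\dots,\xi_n$ of degree $-1$ and $u$ of degree $-2$ with
\begin{equation}\label{eq:balanced}
d\xi_i+\xi_id=x_i,\qquad du-ud=\sum_ix_i\xi_i.
\end{equation}
These are the first relations in the dg algebra of \cite{GHM24}, taken modulo the right action of $R$.

\begin{lemma}\label{lem:trace}
Let $C$ be a bounded balanced complex of finite $\Lambda$-modules. Then $C$ has no non-zero perfect direct summand in the derived category.
\end{lemma}

\begin{proof}
Choose a surjective quasi-isomorphism $\pi\colon C'\to C$, with $C'$ free and bounded above. Then $\End^\bullet(C')\to\Hom^\bullet(C',C)$ is surjective with acyclic kernel. So $\xi_i\pi$ lifts to some $\xi_i'$ with $d\xi'_i+\xi'_id=x_i$. The cycle $\sum x_i\xi_i'$ maps to a boundary, hence is a boundary. Thus $C'$ is balanced.

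Represent a perfect summand by a minimal finite free complex $P$. There are chain maps $P\to C'\to P$ whose composite is homotopic to the identity. By minimality it is invertible, so we may take it to be the identity. Composing the operators on $C'$ with these maps shows that $P$ is balanced.

Let $\mathfrak m\subset\Lambda$ be the maximal graded ideal. The $x_i$ form a basis of $\mathfrak m/\mathfrak m^2$, so on $P$ we can write $d\equiv\sum x_i\partial_i$ modulo $\mathfrak m^2$, with constant matrices $\partial_i$. Let $\xi$ and $v$ be the constant terms of $\xi_1$ and $u$. The coefficients of $x_1$ in \eqref{eq:balanced} give $\partial_1\xi+\xi\partial_1=1$ and $\xi=\partial_1v-v\partial_1$. Therefore
\[
\partial_1^2v-v\partial_1^2=1
\]
on the finite-dimensional space $P/\mathfrak mP$. Taking traces yields $P=0$.
\end{proof}

\begin{theorem}\label{thm:good}
Every invertible object $X\in\sH$ is good.
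\end{theorem}

\begin{proof}
Invertible objects are stable under duality, mirror symmetry and multiplication by the $F_\beta$. So it is enough to fix a clique $J$ and a summand $E$ of some $\ov{X_b}$ with $\tau E=0$, and to prove that $E=0$.

By invertibility, the cohomology of $\End^\bullet(X)$ is $R$, acting on the right. Hence the cohomology of $\End^\bullet(\ov X)$ is spanned by the identity. Left multiplication by $x_i$ has internal degree $2$, so it is the boundary of some $\xi_i$. As $q$ acts by zero, $\sum x_i\xi_i$ is a cycle of degree $-1$, and it is the boundary of some $u$. Precomposition with these elements makes $\Hom^\bullet(X,TR_b)\otimes_R\C$ balanced for all $T\in\sH_J$. By Lemmas \ref{lem:pieces}(4) and \ref{lem:trace}, we obtain:
\begin{equation}\label{eq:criterion}
\text{if }\Hom^\bullet(E,\ov T)\text{ is perfect over }\Lambda,\text{ then }E\perp\ov T.
\end{equation}

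We now choose suitable $T$. The representation $V$ is the orthogonal sum of $V^{W_J}$ and of one line for each $t\in J$. Accordingly, the indecomposable objects $B_I=\prod_{t\in I}B_t$ of $\sS_J$, where $I\subseteq J$, are external tensor products, and so are the Hom spaces between them. For $t\in J$, let
\[
Q_t=\big(R(-2)\to B_t(-1)\to B_t(1)\to R(2)\big)
\]
be the exact complex whose middle map factors through $R_t$. It splits as a complex of $(R^t,R)$-bimodules, so $B_tQ_t\cong0$. Put
\[
T_I=B_I\prod_{t\in J\setminus I}Q_t.
\]

The minimal complex of $E$ involves only objects $B_{I'}$ with $I'\neq\emptyset$. If $I'\not\subseteq I$, then $B_{I'}\perp T_I$ by adjunction. If $I'\subseteq I$, then each term of $\Hom^\bullet(\ov{B_{I'}},\ov{T_I})$ is a sum of shifts of $R/\mathfrak a$. Here $\mathfrak a$ is generated by the $\alpha_t^2$ for $t\in I'$ and by the linear forms orthogonal to all these $\alpha_t$. Modulo those linear forms, $q$ is a combination of the $\alpha_t^2$ with non-zero coefficients. Since $I'\neq\emptyset$, the ideal $\mathfrak a$ is generated by a regular sequence starting with $q$. Thus $R/\mathfrak a$ has a finite Koszul resolution over $\Lambda$. By \eqref{eq:criterion} we get $E\perp\ov{T_I}$ for all $I$.

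Finally, we prove $E\perp\ov{B_I}$ by descending induction on $I$, removing the factors $Q_t$ from $T_I$ one at a time. Suppose that $E\perp\ov{TQ_t}$, where $t\notin I$ and $T$ is the product of $B_I$ with some of the other factors. We have $E\perp\ov{TB_t}$ by the induction hypothesis. The two outer terms of $Q_t$ then show that the cohomology of $\Hom^\bullet(E,\ov T)$ is $2$-periodic. As it is bounded, it vanishes. So $E$ is orthogonal to every $\ov{B_I}$, hence to itself, and $E=0$.
\end{proof}

\section{Central reflections}

Throughout this section, $s\in S$ is central and $L=S\setminus\{s\}$. Write $V=V_s\oplus V'$, where $V'$ is the fixed hyperplane of $s$ and $V_s$ its orthogonal line. The group $W_L$ acts trivially on $V_s$, and $V'$ satisfies our standing assumptions for $W_L$. We put $\sS'=\sS(W_L,V')$ and $\sH'=K^b(\sS')$, so that $R=\C[\alpha_s]\otimes R'$. The indecomposable objects of $\sS$ are the external products of those of $\sS(\langle s\rangle,V_s)$ and $\sS'$, and Hom spaces factor in the same way. Every complex $Z$ has two $L$-pieces, $Z_1$ and $Z_s$. Note also that $F_s^k\sH_L=\sH_LF_s^k$, since $F_s$ commutes with the generators $\Delta_w$ of $\sH_L$.

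\subsection{Cliques}

\begin{lemma}\label{lem:clique}
Assume that $S$ is a clique. Let $Y$ be right good and $Z$ left good, both non-zero, with $YZ\in\sH_L$. Then $YF_s^k$ and $F_s^{-k}Z$ lie in $\sH_L$ for some $k$.
\end{lemma}

\begin{proof}
Applying $\tau$ to the factor $\sS'$ defines a monoidal functor $\tau_L\colon\sS\to\sS(\langle s\rangle,V_s)$. It fixes $F_s$ and sends $\sH_L$ to $\sH_\emptyset$, so it takes $L$-pieces to $\emptyset$-pieces. From $YZ\in\sH_L$ we get $\tau_LZ\perp(\tau_LY)^\vee\nabla_s$. By goodness, $\tau Y$ and $\tau Z$ are non-zero. Lemma \ref{lem:rankone} now provides $k$ with $\tau_L(F_s^{-k}Z)\in\sH_\emptyset$.

Replace $Y,Z$ by $YF_s^k,F_s^{-k}Z$. Then $\tau Z_s=0$. Moreover $(\tau_LY)^s\,\tau_LZ=(\tau_L(YZ))^s=0$, so that $\tau Y^s=0$. Goodness for the clique $L$ gives $Y^s=Z_s=0$.
\end{proof}

\subsection{The slope decomposition}
Let $\sS'[\eps]$ be the category of objects $U\oplus(U'\otimes D)$ with $U,U'\in\sS'$, where $\eps$ kills $U$. Its morphisms are the maps in $\sS'$ commuting with $\eps$. Reduction modulo the \emph{left} action of $\alpha_s$ defines a functor
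\[
\rho\colon\sS\longrightarrow\sS'[\eps],
\]
with $\eps$ given by the right action of $\alpha_s$. On Hom spaces it is reduction modulo $\alpha_s$. Hence it preserves minimal complexes and the relation $\perp$. The right action of $\sH$ descends along $\rho$, and $\rho(F_s^k)=R'\otimes\Phi^k$ for the appropriate graded lift of $\Phi^k$. On $\sH_L$, the functor $\rho$ restricts to a monoidal functor to $\sH'$.

\begin{proposition}\label{prop:slopes}
Let $Z\in\sH$ satisfy $Z^\vee Z\in\sH_L$. Then $\rho Z\cong\bigoplus_{k\in\Z}E_k\otimes\Phi^k$ for some $E_k\in\sH'$, and $E_k^\vee E_l=0$ for $k\neq l$.
\end{proposition}

\begin{proof}
Put $E=\rho Z$. For $T\in\sH_L$ we have $Z^\vee Z\perp T\nabla_s$, and therefore
\begin{equation}\label{eq:orth}
E\perp ET\nabla_s.
\end{equation}
Let $\mathscr E$ be the endomorphism complex of $E$ over $\sS'$, ignoring $\eps$. Let $\mathscr E_+$ and $\mathscr E_-$ be the subcomplexes of maps which commute, resp.\ anticommute, with $\eps$.

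We first unwind \eqref{eq:orth} for $T=R$. We have $EB_s=E\otimes D$, with $\eps$ acting on the new factor. Up to a scalar, the differential of $\nabla_s$ becomes $e\mapsto\eps e\otimes1+e\otimes\eps$. Taking the coefficient of $\eps$ identifies $\Hom^\bullet(E,E\otimes D)$ with $\mathscr E$. So \eqref{eq:orth} says that the inclusion $\mathscr E_+\to\mathscr E$ is a quasi-isomorphism.

Next, we construct two operators of bidegree zero. Let $g_0$ be the projection of each term $U\oplus(U'\otimes D)$ onto $U'\otimes\eps$, so that $[g_0,\eps]=\eps$. The element $[d,g_0]$ lies in $\mathscr E_+$ and is a boundary in $\mathscr E$, hence in $\mathscr E_+$. So we can subtract from $g_0$ an element of $\mathscr E_+$ to get a cycle, and then a cycle of $\mathscr E_+$ to get a boundary. This produces a chain map $g$ with
\begin{equation}\label{eq:g}
[g,\eps]=\eps,\qquad g\text{ is null-homotopic in }\mathscr E.
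\end{equation}
Write $\tau_s=\ker\eps/\im\eps$. There is an exact sequence of complexes
\[
0\to\mathscr E_+\to\mathscr E\xrightarrow{[\eps,-]}\mathscr E_-\xrightarrow{\ \tau_s\ }\End^\bullet(\tau_sE)\to0,
\]
as one checks on the four spaces of linear maps between $\C$ and $D$. Hence its last map is a quasi-isomorphism. The maps of bidegree zero form a finite-dimensional algebra, so we can form $\exp(\pi ig)$. This is an invertible chain map in $\mathscr E_-$. Composing with it, we find that $\tau_s\colon\mathscr E_+\to\End^\bullet(\tau_sE)$ is a quasi-isomorphism too. Now $g$ preserves $\ker\eps$ and $\im\eps$, so it acts on $\tau_sE$. We may therefore choose a chain map $\kappa\in\mathscr E_+$ such that
\begin{equation}\label{eq:kappa}
\tau_s(g-\kappa)\text{ is null-homotopic}.
\end{equation}

Decompose $E=\bigoplus_\lambda E(\lambda)$ into generalized eigenspaces of $\kappa$. We fix $\lambda$ and $U\in\sS'$, and consider the complex of finite $D$-modules
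\[
C=\Hom(U,E(\lambda))\otimes_{R'}\C.
\]
Let $C_0$ be a summand of $C$ from the list \eqref{eq:strings}, or $\Phi^0$. Composing $g$ and $\kappa$ with the inclusion and the projection gives chain endomorphisms of $C_0$ which still satisfy \eqref{eq:g} and \eqref{eq:kappa}.

For any chain map $h$ of $C_0$ with $[h,\eps]=\eps$, the eigenvalue on the socle of a term $D$ exceeds that on its head by $1$. The differentials identify heads with socles. If $C_0$ has $m$ terms $D$, the eigenvalues on the first socle and on the last head thus differ by $m$. So $C_0$ is not $\Sigma_m$, as $g$ kills both of its cohomology groups. It is not $\Theta_m$ either, as $g-\kappa$ kills both of its terms $\C$. Hence $C_0$ is a shift of some $\Phi^k$. As $g$ kills its cohomology, the same count shows that $g$ acts by $-k$ on the term $\C$. By \eqref{eq:kappa}, so does $\kappa$.

Consider the action of $\kappa$, modulo the radical of the endomorphism algebra of $C$, on the multiplicity space of $C_0$. We have just seen that its diagonal entries equal $-k$, while its only eigenvalue is $\lambda$. The trace gives $k=-\lambda$. Thus $C$ is a sum of shifts of $\Phi^{-\lambda}$ up to homotopy, and it is contractible if $\lambda\notin\Z$.

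The functors $\Hom(U,-)\otimes_{R'}\C$ jointly detect non-zero objects of $\sH'$. Applying this to $\ker\eps$, we find $E(\lambda)\cong0$ for $\lambda\notin\Z$. Applying it to $\im\eps$, we find that the minimal complex of $E(-k)F_s^{-k}$ has no terms $U'\otimes D$. Indeed, $\im\eps$ takes minimal complexes to minimal complexes. This gives the decomposition.

Finally, \eqref{eq:orth} shows that
\[
\Hom^\bullet(E_l,E_kU)\otimes\Hom^\bullet(\Phi^l,\Phi^{k-1})
\]
is acyclic for all $U\in\sS'$. For $k\neq l$, Lemma \ref{lem:rankone} yields $E_k^\vee E_l\perp U$ for all $U$, whence $E_k^\vee E_l=0$.
\end{proof}

\begin{corollary}\label{cor:oneslope}
Let $Z\neq0$ satisfy $Z^\vee Z\in\sH_L$. Assume one of the following:
\begin{enumerate}
\item $Z$ is invertible;
\item $Z$ is good, and in $\sH'$ the product of a non-zero right good complex with a non-zero left good complex is always non-zero.
\end{enumerate}
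Then $Z\in F_s^k\sH_L$ for some $k$.
\end{corollary}

\begin{proof}
Since $\rho$ preserves minimal complexes, it suffices to show that only one $E_k$ is non-zero. In case (1), the endomorphism ring of $\rho Z$ is $R/(\alpha_s)$, so $\rho Z$ is indecomposable.

In case (2), suppose that $E_k$ and $E_l$ are non-zero, with $k\neq l$ and $k\neq0$. The functor $\rho$ preserves the semiorthogonal decomposition into $\sH_L$ and $\sH_L\Delta_s$. Every $\Phi^j$ has a non-zero component, and for $j\neq0$ its component at $s$ is non-zero. So, up to shift, $E_l$ is a summand of $\rho(Z_1)\oplus\rho(Z_s)$ and $E_k$ is a summand of $\rho(Z_s)$. By Lemma \ref{lem:stable}, $Z_1$ is left good and $Z_s$ is good. The functor $\rho\colon\sH_L\to\sH'$ preserves these properties, because it commutes with Rouquier complexes, pieces, duality and the mirror symmetry, and is an equivalence on the reduced categories $\ov\sS$. Hence $E_k^\vee$ is right good and $E_l$ is left good. This contradicts $E_k^\vee E_l=0$.
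\end{proof}

\section{Leading terms}

We return to an arbitrary right-angled group, and fix $s\in S$. Let $L$ be the link of $s$, and put
\[
M=S\setminus\{s\},\qquad N=L\cup\{s\}.
\]

\subsection{Cancellation}
Recall the solution of the word problem \cite{Tit69}. A word is reduced if and only if any two occurrences of the same letter are separated by a letter which does not commute with it. Two reduced words for the same element differ by exchanges of adjacent commuting letters. So the letters of $w$ carry a well-defined partial order, generated by the left-to-right order on pairs which are equal or do not commute. Its minimal and maximal letters are the left and right descents of $w$.

In particular, the number $\ell_s(w)$ of letters $s$ in $w$ is well defined, and it is monotone for the Bruhat order. For $Z\neq0$, let $\deg Z$ be the maximum of $\ell_s$ on $\supp Z$. Then $\deg Z^\vee=\deg Z$, and $\deg Z=0$ means $Z\in\sH_M$. By Lemma \ref{lem:pieces}(1), multiplication by $F_\beta$ with $\beta\in\Br_M$ does not change the degree.

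\begin{lemma}\label{lem:leading}
Let $Y$ and $Z$ have degrees $p,r\geq1$, and assume that $YZ\in\sH_M$.
\begin{enumerate}
\item The $M$-pieces with $\ell_s(a)=p$ and $\ell_s(b)=r$ satisfy $Y^aZ_b\in\sH_L$.
\item Suppose that all the $M$-pieces in \textup{(1)} lie in $\sH_L$. Then the $N$-pieces $Y^a$ and $Z_b$ vanish for $\ell_s(a)\geq p$ and $\ell_s(b)\geq r$, respectively. Those with $\ell_s(a)=p-1$ and $\ell_s(b)=r-1$ satisfy $Y^aZ_b\in\sH_L$.
\end{enumerate}
\end{lemma}

We refer to the pieces in (1) as the \emph{leading $M$-pieces}, and to those at the end of (2) as the \emph{leading $N$-pieces}.

\begin{proof}
In both cases, $YZ$ is filtered by the objects $\Delta_aY^aZ_b\Delta_b$. This refines to a filtration with one non-zero subquotient in $\langle\Delta_a\Delta_w\Delta_b\rangle$ for each triple $(a,w,b)$ with $w\in\supp(Y^aZ_b)$. The support of $\Delta_a\Delta_w\Delta_b$ consists of subwords of the concatenation, so its degree is at most $\ell_s(a)+\ell_s(w)+\ell_s(b)$.

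For (1), call a triple extremal if $\ell_s(a)=p$, $\ell_s(b)=r$ and $w\notin W_L$. The only right descent of $a$ and the only left descent of $b$ is $s$, and some letter of $w$ does not commute with $s$. So the word $awb$ is reduced, $\Delta_a\Delta_w\Delta_b=\Delta_{awb}$, and $\ell_s(awb)=p+r$. The element $awb$ determines the triple: $a$ consists of the letters below or equal to the $p$-th $s$, and $b$ of those above or equal to the next $s$.

All other triples have degree less than $p+r$. This is clear unless $a=a's$, $b=sb'$ and $w\in W_L$. In that case the product is $\Delta_{a'}\Delta_s^2\Delta_w\Delta_{b'}$, and $\Delta_s^2\in\langle R,\Delta_s\rangle$. So for an extremal triple, exactly one subquotient has $awb$ in its support, and $awb\in\supp(YZ)$. As $YZ\in\sH_M$, there are no extremal triples.

In (2), every element of $\supp Y$ with $p$ letters $s$ has the form $a'sw$, with $w\in W_L$ and $\ell_s(a')=p-1$. Its coset modulo $W_N$ contains $a'$. This gives the vanishing for $Y$, and the case of $Z$ is symmetric.

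Now call a triple extremal if $\ell_s(a)=p-1$, $\ell_s(b)=r-1$ and $w\in sW_L$. No right descent of $a$ and no left descent of $b$ lies in $N$. So $awb$ is reduced, and $\ell_s(awb)=p+r-1\geq1$. Again it determines the triple, because $a$ and $b$ consist of the letters strictly below and strictly above the $p$-th $s$. All other triples have degree at most $p+r-2$, and we conclude as before.
\end{proof}

\begin{remark}\label{rem:drop}
In the situation of (2), some leading $N$-piece of $Z$ is non-zero. If $F_s^{-k}Z_b\in\sH_L$ for all leading $N$-pieces, then $\deg(F_s^{-k}Z)<r$. The same applies to $Y$.
\end{remark}

\subsection{Chordal graphs}

\begin{proposition}\label{prop:chordal}
Assume that $\Gamma$ is chordal, and let $K$ be a clique. Let $Y$ be right good and $Z$ left good, both non-zero, with $YZ\in\sH_K$. Then $YF_\beta^{-1}$ and $F_\beta Z$ lie in $\sH_K$ for some $\beta\in\Br$.
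\end{proposition}

Taking $K=\emptyset$, and recalling that $\sH_\emptyset$ has no zero divisors, we obtain the following.

\begin{corollary}\label{cor:domain}
Assume that $\Gamma$ is chordal. If $Y$ is right good and $Z$ is left good, both non-zero, then $YZ\neq0$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{prop:chordal}]
We use induction on $|S|$, so both statements are known for proper subsets of $S$. We may assume $K\neq S$. By a theorem of Dirac \cite{Dir61}, a chordal graph is either complete, or has two non-adjacent vertices whose links are cliques. So we can choose $s\notin K$ whose link $L$ is a clique. It suffices to move $Y$ and $Z$ into $\sH_M$, as we can then apply the induction hypothesis to $K\subseteq M$.

Let $p$ and $r$ be their degrees. If $p=0<r$, then a non-zero $M$-piece $Z_b$ with $b\neq1$ satisfies $YZ_b=(YZ)_b=0$. This contradicts Corollary \ref{cor:domain} for $M$. The case $r=0<p$ is symmetric. So assume $p,r\geq1$.

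By Lemma \ref{lem:leading}(1), the induction hypothesis for $L\subseteq M$ applies to the sums $\bigoplus Y^a$ and $\bigoplus Z_b$ of the leading $M$-pieces. After moving an element of $\Br_M$ from one factor to the other, all these pieces lie in $\sH_L$. By Lemma \ref{lem:leading}(2), we can now apply Lemma \ref{lem:clique} to the clique $N$ and the sums of the leading $N$-pieces. Moving the resulting power of $F_s$ lowers both degrees, by Remark \ref{rem:drop}. Repeating this, we reach $p=r=0$.
\end{proof}

\section{Proof of the main theorem}

For products of the form $Z^\vee Z$, the slope decomposition takes the place of Lemma \ref{lem:clique}. This allows the links to be chordal instead of complete.

\begin{proposition}\label{prop:positive}
Assume that all links in $\Gamma$ are chordal, and let $K\subseteq S$ be arbitrary. Let $Z\neq0$ be good with $Z^\vee Z\in\sH_K$. Then $F_\beta Z\in\sH_K$ for some $\beta\in\Br$.
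\end{proposition}

\begin{proof}
The assumption on $\Gamma$ passes to induced subgraphs, and we use induction on $|S|$. We may assume $K\neq S$. Choose $s\notin K$, and define $L,M,N$ as in the previous section. The hypotheses on $Z$ are preserved by left multiplication with Rouquier complexes. If $\deg Z=0$, the induction hypothesis for $K\subseteq M$ applies. So it suffices to lower the degree when $\deg Z=r\geq1$. Put $Y=Z^\vee$.

We will use the following observation and its mirror image. Let $T\in\sH_L$ be right good and non-zero, and let $Z'$ be left good in $\sH_M$ or in $\sH_N$. Then
\begin{equation}\label{eq:cancel}
TZ'\in\sH_L\quad\Longrightarrow\quad Z'\in\sH_L.
\end{equation}
Indeed, the $L$-pieces $Z'_c$ with $c\neq1$ are left good and satisfy $TZ'_c=(TZ')_c=0$. They vanish by Corollary \ref{cor:domain}, as $L$ is chordal.

Choose a non-zero leading $M$-piece $Z_c$ with $c$ maximal. Since $\ell_s$ is monotone, $c$ is maximal among all non-zero $M$-pieces. By Lemmas \ref{lem:pieces}(3) and \ref{lem:stable}, $Z_c$ is good and $(Z_c)^\vee$ is a leading $M$-piece of $Y$. Lemma \ref{lem:leading}(1) gives $(Z_c)^\vee Z_c\in\sH_L$. By the induction hypothesis for $L\subseteq M$, we may multiply $Z$ by an element of $\Br_M$ so that $Z_c\in\sH_L$. For all leading $M$-pieces, the products $(Z_c)^\vee Z_b$ and $Y^aZ_c$ lie in $\sH_L$. By \eqref{eq:cancel}, so do $Z_b$ and $Y^a$.

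Thus Lemma \ref{lem:leading}(2) applies. Now choose a non-zero leading $N$-piece $Z_c$ with $c$ maximal. As before, it is good, its dual is a leading $N$-piece of $Y$, and $(Z_c)^\vee Z_c\in\sH_L$. The reflection $s$ is central in $W_N$. Corollary \ref{cor:domain}, applied to $W_L$ and the representation $V'$, supplies the hypothesis of Corollary \ref{cor:oneslope}(2). Hence $Z_c=F_s^kE$ for some $k$ and some non-zero good $E\in\sH_L$. For every leading $N$-piece $Z_b$ we have
\[
E^\vee(F_s^{-k}Z_b)=(Z_c)^\vee Z_b\in\sH_L,
\]
so $F_s^{-k}Z_b\in\sH_L$ by \eqref{eq:cancel}. Remark \ref{rem:drop} gives $\deg(F_s^{-k}Z)<r$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(W,S)$ be right-angled, and assume that every non-central $s\in S$ has a chordal link. Then the map $\Br\times\Z^2\to\Pic(\sH)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $X$ be invertible, so that $X^\vee X\cong R$. An invertible object lying in some $\sH_J$ is invertible there, because its inverse is its dual. By Corollary \ref{cor:oneslope}(1), we can therefore remove the central generators one at a time, and assume that all links are chordal. By Theorem \ref{thm:good}, $X$ is good. Proposition \ref{prop:positive} with $K=\emptyset$ gives $\beta$ with $F_\beta X\in\sH_\emptyset$. Being invertible, this object is a shift of $R$. This proves surjectivity.

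Injectivity is known, compare with \cite{Sen18}, and here is a direct argument. Write $\beta\neq1$ as $s_1^{k_1}\cdots s_m^{k_m}$ with $m$ minimal. The word $w=s_1\cdots s_m$ is reduced in $W$, as otherwise two syllables could be merged. Each $F_{s_i}^{k_i}$ has $s_i$ in its support. In the product of their standard filtrations, exactly one subquotient has $w$ in its support. So $w\in\supp F_\beta$, and $F_\beta$ is not a shift of $R$. Finally, distinct shifts of $R$ are not isomorphic.
\end{proof}

\begin{remark}
The hypothesis on links enters the proof only through Corollary \ref{cor:domain}. If that corollary holds for all right-angled groups, then so does Theorem \ref{thm:main}. We have not been able to prove it when $\Gamma$ is a cycle of length at least $4$.
\end{remark}

\end{document}
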